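\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\den}{den}

\setlist[enumerate]{leftmargin=20pt,itemsep=0pt,topsep=0pt}
\setlist[enumerate,1]{label=\emph{(\roman*)},ref={(\roman*)}}
\setlist[enumerate,2]{label=\emph{(\alph*)},ref={(\alph*)}}

\title{\bf\Large An exact convergence test for continued fractions over discrete rings of complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Short and Stanier characterised the convergent integer continued fractions by a test that repeatedly removes the coefficients $0$, $1$ and $-1$. We extend their theorem to continued fractions with coefficients in any discrete subring of the complex numbers. Our test gives necessary and sufficient conditions for convergence, and it detects whether the limit lies in the field of fractions of the ring. For the Gaussian integers it uses blocks of at most three coefficients, and for the Eisenstein integers blocks of at most two.

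The test consists of finitely many rules for shortening paths in a Farey graph. We prove that a subring of $\mathbb{C}$ has such a test within its own Farey graph if and only if it is discrete and is not $\mathbb{Z}[\sqrt{-3}]$. Continued fractions over this one exceptional ring are covered by the test for the Eisenstein integers.
\end{abstract}

\section{Introduction}

A continued fraction
\[
[b_0,b_1,\dotsc] = b_0- \cfrac{1}{b_1-\cfrac{1}{b_2-\dotsb}}
\]
with complex coefficients converges whenever $|b_n|\geq 2$ for all $n\geq 1$. Only three integers violate this inequality. Short and Stanier \cite[Theorem~1.1]{ShSt} showed that by repeatedly removing the first coefficient equal to $0$, $1$ or $-1$, and following the effect of these removals, one can tell exactly whether an integer continued fraction converges. For the Gaussian integers it is not enough to remove zeros and units: $[1+i,1-i,1+i,1-i,\dotsc]$ has no such coefficients, yet its convergents cycle through $1+i$, $\tfrac12(1+i)$, $0$ and $\infty$. In this paper we obtain an exact test for the Gaussian integers and for every other discrete subring of $\mathbb{C}$.

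The closest earlier results on Gaussian integer continued fractions give sufficient conditions for convergence. Dani and Nogueira \cite[Theorem~6.7]{DaNo} found a list of blocks of coefficients whose absence ensures convergence, and Short, Stanier, van Son and Zabolotskii \cite{SSSZ} recently classified the minimal reversible lists of this kind with blocks of length at most two. Such criteria say nothing about a continued fraction in which the blocks occur infinitely often. Complex Farey graphs have been used to study shortest expansions by Hockman \cite{Ho} and by Nakada, Natsui and Thuswaldner \cite{NNT}, following the integer case in \cite{BHS}.

Let $R$ be a subring of $\mathbb{C}$ (containing $1$) with field of fractions $K$. The \emph{Farey graph} $\mathscr{F}_R$ has as vertices the points $a/c$ of $K\cup\{\infty\}$ with $a,c\in R$ and $aR+cR=R$. We always write vertices in this form. Two vertices $a/c$ and $b/d$ are adjacent if $ad-bc$ is a unit. The group $\Gamma=\mathrm{SL}_2(R)$ acts on this graph by M\"obius transformations, transitively on vertices. Paths may repeat vertices, and the length of a path is its number of edges.

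Given a finite or infinite continued fraction with coefficients in $R$, let $s_n(z)=b_n-1/z$ and $S_n=s_0\circ\dots\circ s_{n-1}$, with $S_0$ the identity. Let $v_n=S_n(\infty)$, so that $v_0=\infty$ and $v_{n+1}=[b_0,\dots,b_n]$. Convergence means convergence of $(v_n)$ in $\mathbb{C}\cup\{\infty\}$. The neighbours of $v_n$ are the points $S_n(b)$ with $b\in R$, and $v_{n+1}=S_n(b_n)$. Thus continued fractions over $R$ correspond bijectively to paths $\langle v_0,v_1,\dotsc\rangle$ in $\mathscr{F}_R$ that start at $\infty$.

A \emph{word} is a sequence $c=(c_1,\dots,c_{k-1})$ in $R$, where $k\geq 2$. Its path $\langle u_0,\dots,u_k\rangle$ is the path of $[0,c_1,\dots,c_{k-1}]$, so $u_0=\infty$ and $u_1=0$. A \emph{rule} is a word together with a path $\langle w_0,\dots,w_l\rangle$ in $\mathscr{F}_R$ from $u_0$ to $u_k$, where $0\leq l<k$. The word \emph{occurs at position} $m\geq 1$ in a continued fraction if $(b_m,\dots,b_{m+k-2})=c$. In that case the map $g(z)=S_{m-1}(z+b_{m-1})$ carries $\langle u_0,\dots,u_k\rangle$ to $\langle v_{m-1},\dots,v_{m-1+k}\rangle$. To \emph{apply} the rule is to replace this subpath by $\langle g(w_0),\dots,g(w_l)\rangle$ and take the continued fraction of the resulting path. The coefficients $b_0,\dots,b_{m-2}$ are unaffected.

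A \emph{system} over $R$ is a finite set of rules in which the word of one rule is never a consecutive subword of the word of another. A continued fraction, or its path, is \emph{reduced} if no word of the system occurs in it. Let $\Phi$ be the map that fixes reduced continued fractions, and otherwise applies the rule whose word occurs first.

We now adopt the notation of \cite{ShSt}. Write $\Phi^n([b_0,b_1,\dotsc])=[b_0^{(n)},b_1^{(n)},\dotsc]$. Let $p^{(n)}$ be the first position at which a word of the system occurs in this continued fraction, or $\infty$ if there is none, and let $p=\liminf p^{(n)}$. If $p=\infty$, then each $b_j^{(n)}$ is eventually equal to a constant $b_j^*$, and $[b_0^*,b_1^*,\dotsc]$ is reduced. If $p<\infty$, then we put $q^{(n)}=|b_{p-1}^{(n)}|$.

\begin{theorem}\label{main}
Let $R$ be a discrete subring of $\mathbb{C}$ other than $\mathbb{Z}[\sqrt{-3}]$. There is a system over $R$ such that the following hold for every continued fraction $[b_0,b_1,\dotsc]$ over $R$.
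\begin{enumerate}
\item If $p^{(n)}\to\infty$, then $[b_0,b_1,\dotsc]$ and $[b_0^*,b_1^*,\dotsc]$ converge to the same complex number. This number lies in $K$ if and only if $b_j^*b_{j+1}^*=4$ for all large $j$.
\item If $p^{(n)}\not\to\infty$, then $[b_0,b_1,\dotsc]$
\begin{enumerate}
\item converges to a point of $K\cup\{\infty\}$ when $q^{(n)}\to\infty$;
\item diverges when $q^{(n)}\not\to\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Let $\omega=e^{i\pi/3}$. The ring $\mathbb{Z}[\sqrt{-3}]$ lies in the ring $\mathbb{Z}[\omega]$ of Eisenstein integers and has the same field of fractions. The theorem therefore characterises convergence over \emph{every} discrete subring of $\mathbb{C}$.

The discrete subrings are $\mathbb{Z}$ and the imaginary quadratic orders. We refer to the orders of discriminants $-3$, $-4$, $-7$, $-8$ and $-11$ as \emph{the five Euclidean orders}. These and $\mathbb{Z}[\sqrt{-3}]$ are the only discrete subrings with elements of modulus less than $2$ besides $0$ and $\pm1$. The same six rings are exceptional in the work of Cohn \cite{Co} and Dennis \cite{De} on elementary matrices.

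All our systems consist of \emph{nearest-integer rules}, which are specified by their words. If $u_k=\infty$, then $l=0$. Otherwise $\langle w_0,\dots,w_l\rangle$ is the path of the nearest-integer expansion $[a_0,\dots,a_{l-1}]$ of $u_k$. That is, starting from $x_0=u_k$, we take $a_j\in R$ nearest to $x_j$, breaking ties arbitrarily, and put $x_{j+1}=1/(a_j-x_j)$, until $a_j=x_j$.

\begin{theorem}\label{explicit}
In Theorem~\ref{main} one can use the nearest-integer rules for the following words, in which $\varepsilon$ ranges over the units of $R$.
\begin{enumerate}
\item For $R=\mathbb{Z}[i]$: the words $(0)$, $(\varepsilon)$, $(2\varepsilon,2\bar\varepsilon)$ and, for each $a=\pm1\pm i$, the words
\[
(a,b)\ \text{ with }\ ab\in\{2,\,2\pm 2i,\,3\pm i\},\qquad (a,2\bar a,a),\qquad (a,\pm a,-a).
\]
\item For $R=\mathbb{Z}[\omega]$: the words $(0)$, $(\varepsilon)$ and the pairs $(a,b)$ of nonunits with
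\[
ab\in\{3,\,4,\,3\pm\sqrt{-3},\,3\omega,\,3\bar\omega\}.
\]
\item For $R=\mathbb{Z}$ or an order of discriminant less than $-12$: the words $(0)$, $(1)$, $(-1)$.
\end{enumerate}
\end{theorem}

The case $R=\mathbb{Z}$ is the theorem of Short and Stanier. For discriminants $-7$, $-8$ and $-11$ the words are constructed in Section~\ref{sec:slow}. That construction is effective, but we have not tried to make the words short.

Here are two examples over $\mathbb{Z}[i]$, with $a=1+i$. The rules for $(0)$ and $(a,\bar a)$ act by
\[
[\dots,x,0,y,\dotsc]\to[\dots,x+y,\dotsc],\qquad
[\dots,x,a,\bar a,y,\dotsc]\to[\dots,x-\bar a,y-a,\dotsc].
\]
Iterating $\Phi$ gives
\[
[5,a,\bar a,5,a,\bar a,\dotsc]\to[4+i,4-i,a,\bar a,5,\dotsc]\to[4+i,3,4-i,a,\bar a,5,\dotsc]\to\dotsb.
\]
So $p^{(n)}\to\infty$, and the continued fraction converges to $[4+i,3,3,\dotsc]$, which is not in $\mathbb{Q}(i)$. Next, for any Gaussian integers $y_j$, two applications of $\Phi$ turn
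\[
[y_0,a,\bar a,a,y_1,a,\bar a,a,y_2,\dotsc]\quad\text{into}\quad[y_0+y_1-\bar a,a,\bar a,a,y_2,\dotsc].
\]
Here $p=1$, and the continued fraction converges if and only if $|y_0+\dots+y_n-n\bar a|\to\infty$.

Our last result shows that the range of rings in Theorem~\ref{main} is exact.

\begin{theorem}\label{sharp}
Suppose that $R$ is not discrete, or that $R=\mathbb{Z}[\sqrt{-3}]$. Then every system over $R$ has a reduced continued fraction that diverges. In particular, Theorem~\ref{main}(i) fails for every system over $R$.
\end{theorem}

The proof in \cite{ShSt} rests on two facts: the ends of an edge separate the extended real line, and $\Phi$ only deletes convergents. For the five Euclidean orders the paths lie on a sphere and our rules create new vertices. The main difficulty is to show that, for a convergent path, these new vertices cannot set off an endless succession of changes that work their way back to the start. We do so with a maximum principle for weighted approximation errors. The idea of shortening paths by finitely many local rules is that of Dehn's algorithm for hyperbolic groups (see \cite[Chapter~III.$\Gamma$]{BrHa}), but we need no results from that theory.

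\section{Closed paths in the Farey graph}

We deal with Theorem~\ref{sharp} first. The argument for $\mathbb{Z}[\sqrt{-3}]$ adapts the familiar proof, by comparison of area and perimeter, that $\mathbb{Z}^2$ has no Dehn algorithm.

\begin{lemma}\label{flat}
Let $R=\mathbb{Z}[\sqrt{-3}]$ and $f(z)=1/(z-\omega)$. Then $f$ maps adjacent vertices of $\mathscr{F}_R$ to points of $\mathbb{C}$ at distance at most $1$. For each $N\geq1$ there is a closed path of length $8N$ in $\mathscr{F}_R$ whose vertices are mapped by $f$, in order, around a rhombus of area $2\sqrt3N^2$.
\end{lemma}
\begin{proof}
If $a/c$ is a vertex and $a=\omega c$, then $c$ is a unit of $\mathbb{Z}[\omega]$ lying in $R$. Hence $c=\pm1$ and $a\notin R$, which is absurd. Thus $|a-\omega c|\geq1$ for every vertex, and adjacent vertices satisfy
\[
|f(a/c)-f(b/d)|=\frac{1}{|a-\omega c||b-\omega d|}\leq 1.
\]

Consider the $8N$ Eisenstein integers $c$ on the boundary of the rhombus with corners $0$, $2N\omega$, $2N(\omega+\bar\omega)$ and $2N\bar\omega$. Each is congruent to $0$, $\omega$ or $\bar\omega$ modulo $2$. Accordingly, the vector $(\omega c+1,c)$, which represents $f^{-1}(c)$, is congruent to $(1,0)$, $\omega(1,1)$ or $\bar\omega(0,1)$. Since $R=\mathbb{Z}+2\mathbb{Z}[\omega]$, we can multiply it by a unit of $\mathbb{Z}[\omega]$ to obtain a vector in $R^2$. For consecutive points $c$, the determinant of the two resulting vectors is an element of $R$ of modulus $1$, so it is $\pm1$. The points $f^{-1}(c)$ therefore form the required path.
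\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that $R$ is not discrete. Then we can choose elements $b_n\in R$ that appear in no word of the system and satisfy $\sum|b_n|<\infty$. The continued fraction $[b_0,b_1,\dotsc]$ is reduced. It diverges by the Stern--Stolz theorem (see \cite{LoWa}), which says that when $\sum|b_n|<\infty$ the even and odd convergents tend to distinct points of $\mathbb{C}\cup\{\infty\}$.

Now let $R=\mathbb{Z}[\sqrt{-3}]$, and let $\ell\geq2$ bound the lengths of the paths of the words of the system. Define the area of a closed path to be the signed area of the polygon through the images of its vertices under $f$. By Lemma~\ref{flat}, a closed path of length $s$ has area of modulus at most $s^2$.

Start with the closed path of Lemma~\ref{flat}, where $2\sqrt3N^2-32N\ell^2>\ell^2$. Whenever the closed path, read cyclically, contains a $\Gamma$-image of the path of a word, shorten it by the corresponding rule. Each step changes the area by at most $4\ell^2$, and there are at most $8N$ steps. The area therefore always has modulus greater than $\ell^2$, so the length always exceeds $\ell$. When the process stops, move a vertex to $\infty$ by an element of $\Gamma$ and traverse the closed path infinitely often. This gives a path that is reduced and diverges.
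\end{proof}

\section{Reduced continued fractions}\label{sec:reduced}

From now on $R$ is discrete, so its nonzero elements have modulus at least $1$ and its units have modulus $1$. For vertices $u=a/c$ and $v=b/d$, and $\zeta\in\mathbb{C}$, define
\[
\Delta(u,v)=|ad-bc|,\qquad \den(u)=\Delta(u,\infty)=|c|,\qquad L_\zeta(u)=|c\zeta-a|.
\]
The function $\Delta$ is $\Gamma$-invariant. It is at least $1$ on distinct vertices and equals $1$ on adjacent ones. We have $L_\zeta(\infty)=1$, and
\[
L_\zeta(u)=\den(u)|\zeta-u|\quad(u\neq\infty),\qquad L_v(u)=\frac{\Delta(u,v)}{\den(v)}\quad(v\neq\infty).
\]
A bounded subset of $\mathbb{C}$ contains only finitely many vertices $u$ with $\den(u)$ below a given bound.

We need two inequalities. The linear relation between three vectors in $\mathbb{C}^2$ gives Ptolemy's inequality
\begin{equation}\label{ptolemy}
\Delta(u,v)L(w)\leq\Delta(w,v)L(u)+\Delta(w,u)L(v),
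\end{equation}
where $L$ is either $L_\zeta$ or $\Delta(\,\cdot\,,y)$ for a vertex $y$. Also, if the path $\langle x_0,\dots,x_s\rangle$ avoids the vertex $y$, and $D=\Delta(\,\cdot\,,y)$, then
\begin{equation}\label{triangle}
\frac{\Delta(x_0,x_s)}{D(x_0)D(x_s)}\leq\sum_{j=0}^{s-1}\frac{1}{D(x_j)D(x_{j+1})}.
\end{equation}
Indeed, after $y$ is moved to $\infty$ this is the triangle inequality in $\mathbb{C}$.

We shall deduce Theorem~\ref{main} from the following two conditions on a system, which involve constants $\lambda\geq1$ and $\mu>1$.
\begin{itemize}[leftmargin=28pt]
\item[(A)] There is a constant $C\geq1$ such that every reduced path $\langle y_0,\dots,y_r\rangle$ satisfies
\[
\Delta(y_j,y_r)\leq C\lambda^{-j}\Delta(y_0,y_r),\qquad 0\leq j\leq r.
\]
\item[(B)] For each rule, with paths $\langle u_0,\dots,u_k\rangle$ and $\langle w_0,\dots,w_l\rangle$,
\[
\mu^{j-1}\Delta(w_j,u_k)+\mu^{j-k}\Delta(w_j,u_1)<\Delta(u_1,u_k),\qquad 0<j<l.
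\]
\end{itemize}
A system is \emph{contracting} if it satisfies both conditions with $1<\mu<\lambda$.

To check (A), let $\langle y_0,\dots,y_r\rangle$ be the path of $[b_0,\dots,b_{r-1}]$, and let $z_j=[b_j,\dots,b_{r-1}]$ for $1\leq j<r$. The map $S_j$ takes $0$, $\infty$ and $z_j$ to $y_{j-1}$, $y_j$ and $y_r$. Provided that $z_j$ is finite, it follows that
\begin{equation}\label{tails}
\Delta(y_{j-1},y_r)=|z_j|\,\Delta(y_j,y_r).
\end{equation}
Thus (A) holds if the $z_j$ are finite and $|z_1\dotsm z_j|\geq\lambda^j/C$ for $1\leq j<r$.

For the system of Theorem~\ref{explicit}(iii), which we call the \emph{classical system}, a reduced continued fraction has $|b_j|\geq2$ for $j\geq1$. Downward induction gives $1\leq|z_j|<\infty$, so (A) holds with $C=\lambda=1$.

Condition (B) is vacuous when $l\leq1$. If $u_k=x/y$ and the shorter path is $\langle\infty,w,u_k\rangle$, then it reads
\begin{equation}\label{Bshort}
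1+\mu^{1-k}|w|<|x|.
\end{equation}

The half-plane argument in the next lemma is the one behind the parabola theorem (see \cite{LoWa}).

\begin{lemma}\label{eisenstein}
The words of Theorem~\ref{explicit}(ii) define a contracting system over $\mathbb{Z}[\omega]$.
\end{lemma}
\begin{proof}
The words $(0)$ and $(\varepsilon)$ have $l=0$ and $l=1$. The listed values of $ab$ are the products of two of the primes $2$, $1+\omega$ and $1+\bar\omega$. By unique factorisation, for each listed pair $(a,b)$ there is a unit $\varepsilon$ such that $a-\varepsilon$ and $\varepsilon b-1$ are units. The unit $-1/(a-\varepsilon)$ is then adjacent to $u_3=-b/(ab-1)$. Since $|ab-1|\geq2$, the point $u_3$ is not in $R$, and its distance from $R$ is $1/|ab-1|$. Hence any nearest integer $w$ is adjacent to $u_3$, and $l=2$. Moreover $|w|\leq(|b|+1)/|ab-1|\leq\frac32$, so $|w|\leq1$. As $|b|\geq\sqrt3$, inequality \eqref{Bshort} holds with $\mu=1.2$.

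Consider a reduced continued fraction, and let $e=b_jb_{j+1}$, where $j\geq1$, have argument $\theta$. The smallest norms of nonzero nonunits are $3$, $4$ and $7$. So one of the following holds: $|e|\in\{3,\sqrt{12}\}$ and $\cos\theta\leq0$; or $|e|=4$ and $\cos\theta\leq\frac12$; or $|e|\geq\sqrt{21}$. In each case $1+\cos\theta\leq\frac49|e|$.

Put $x_j=z_j/b_j$, so that $x_{r-1}=1$ and $x_j=1-1/(ex_{j+1})$. If $\Re x_{j+1}\geq\frac23$, then $|1/x_{j+1}-\frac34|\leq\frac34$, and
\[
\Re x_j\geq1-\frac{3(1+\cos\theta)}{4|e|}\geq\frac23.
\]
Thus $\Re x_j\geq\frac23$ for all $j\geq1$. It follows that $|z_j|>1$ and
\[
|z_jz_{j+1}|=|e|\,|x_{j+1}-1/e|\geq\tfrac23|e|-\cos\theta\geq1+\tfrac29|e|\geq\tfrac53.
\]
Hence (A) holds with $\lambda=\sqrt{5/3}>\mu$.
\end{proof}

The next proof uses the inequality $|b-\bar a|\geq2$ for neighbouring coefficients with $|a|=\sqrt2$. With the coefficients in the opposite order, this condition appears in \cite[Theorem~6.7]{DaNo}. Our reduced continued fractions can violate it at the pairs $(a,2\bar a)$, which need separate treatment.

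\begin{lemma}\label{gauss}
The words of Theorem~\ref{explicit}(i) define a contracting system over $\mathbb{Z}[i]$.
\end{lemma}
\begin{proof}
The list of words is preserved by complex conjugation, and by multiplying coefficients alternately by $\varepsilon$ and $\bar\varepsilon$. These symmetries reflect or rotate paths and preserve each $|z_j|$. The words $(0)$, $(\varepsilon)$ and $(a,\bar a)$ have $l\leq1$. Up to symmetry the other words are those in the table, and for each of them the nearest-integer path is $\langle\infty,w,u_k\rangle$.
\[
\begin{array}{c|c|c}
\text{word}&u_k&w\\ \hline
(2,2)&-2/3&-1\\
(1+i,2)&-2/(1+2i)&i\\
(1+i,2-i)&(-2+i)/(2+i)&-1+i\\
(1+i,2-2i,1+i)&-3/(2+2i)&-1+i\\
(1+i,1+i,-1-i)&(1+2i)/(2-2i)&i
\end{array}
\]
In the third row \eqref{Bshort} requires $\mu^2>\sqrt2/(\sqrt5-1)=1.1441\ldots$, and in the other rows it holds for all $\mu>1$. So (B) holds with $\mu=1.07$.

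Now consider a reduced continued fraction $[b_0,\dots,b_{r-1}]$. Put $\tau_j=1/z_j$ and $\tau_r=0$, so that $z_j=b_j-\tau_{j+1}$. Call a coefficient \emph{small} if its modulus is $\sqrt2$, and call $j$ \emph{exceptional} if $b_j$ is small and $b_{j+1}=2\bar b_j$. Let $Q$ be the closed square with corners $\pm1\pm i$. We prove by downward induction that, for $j\geq1$,
\begin{equation}\label{claim}
\tau_j\in Q,\quad\text{and}\quad
\begin{cases}
|\tau_j|\leq1&\text{if $j$ is not exceptional},\\
|\tau_j|\leq\frac76\text{ and }|z_j-b_j|\leq\frac59&\text{if $j$ is exceptional}.
\end{cases}
\end{equation}
This is clear for $j\geq r-1$. If $b_j$ is not small, then its real or imaginary part has modulus at least $2$, so $|z_j|\geq1$. Suppose then that $b_j=a$ is small. The nine Gaussian integers $b$ in $\bar a+Q$ are $0$, two units, the five solutions of $ab\in\{2,2\pm2i,3\pm i\}$, and $2\bar a$. If $j$ is not exceptional, then $b_{j+1}$ is none of these. Since $\tau_{j+2}\in Q$, we obtain $|z_{j+1}-\bar a|\geq1$. The identity $|az-1|^2-|z|^2=|z-\bar a|^2-1$ now gives $|z_j|\geq1$.

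Suppose that $j$ is exceptional. Then $\Re(a\tau_{j+2})\leq\sqrt2$. This is immediate unless $j+2$ is exceptional. In that case $c=b_{j+2}$ is small and $c\neq a$, so $\Re(a\bar c)\leq0$ and
\[
\Re(a\tau_{j+2})=|\tau_{j+2}|^2\Re(a\bar z_{j+2})\leq\tfrac{49}{36}\cdot\tfrac59\sqrt2<\sqrt2.
\]
From $az_{j+1}=4-a\tau_{j+2}$ we deduce that $|z_{j+1}|\geq2\sqrt2-1>\frac95$. Hence $|z_j-a|\leq\frac59$ and $|z_j|\geq\sqrt2-\frac59>\frac67$. Also $|z_j-\varepsilon/2|\geq\frac{\sqrt5}{2}-\frac59>\frac12$ for each unit $\varepsilon$, which implies that $\tau_j\in Q$. This proves \eqref{claim}.

Let $\sigma=1.23$. We show next that, for $1\leq j\leq r-2$,
\begin{equation}\label{pairs}
|z_jz_{j+1}|\geq\sigma\quad\text{if $b_j$ is small, or if neither $b_j$ nor $b_{j+1}$ is small}.
\end{equation}
Write $a=b_j$ and $b=b_{j+1}$, so that $z_jz_{j+1}=ab-1-a\tau_{j+2}$.

Suppose that neither is small, so $|z_{j+1}|\geq1$. If $|a|\geq\sqrt5$, then $|z_j|\geq\sqrt5-1>\sigma$. If $|a|=2$, then $ab=2b'$ with $|b'|\geq2$ and $b'\neq2$. Hence $|ab-1|\geq\sqrt{13}$ and $|z_jz_{j+1}|\geq\sqrt{13}-\frac73>\sigma$.

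Suppose that $a$ is small and $b\neq\pm a$. The norm of $ab-1$ is odd. It equals $1$ or $5$ only when $ab$ is $0$, $\pm1\pm i$, $2$, $\pm2i$, $2\pm2i$ or $3\pm i$, and all of these are excluded. Hence $|ab-1|\geq3$ and $|z_jz_{j+1}|\geq3-\frac76\sqrt2>\sigma$.

In the remaining case we may assume, by symmetry, that $a=b=1+i$. If $|-1+2i-a\tau_{j+2}|<\sigma$, then $j+2<r$, and inverting this disc gives
\[
\left|z_{j+2}-\frac{1-3i}{5-\sigma^2}\right|<\frac{\sqrt2\,\sigma}{5-\sigma^2}<\frac12.
\]
So $b_{j+2}$ lies within $\frac12+\frac76=\frac53$ of $(1-3i)/3.4871$. The Gaussian integers with this property are $0$, $\pm1$, $-i$, $\pm1-i$, $-2i$ and $1-2i$. Each of them, placed after $(1+i,1+i)$, completes a word of the system. This contradiction proves \eqref{pairs}.

If \eqref{pairs} does not apply at $j$, then $|z_j|\geq1$ and $b_{j+1}$ is small. We can therefore split $z_1\dotsm z_j$, from the left, into groups of two or three factors, each with product of modulus at least $\sigma$, leaving at most two factors, each of modulus at least $\frac67$. Thus (A) holds with $\lambda=\sigma^{1/3}$. Since $1.07^3<1.226$, we have $\lambda>\mu$.
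\end{proof}

\section{Slow paths}\label{sec:slow}

Here we construct a contracting system for each of the five Euclidean orders. Their covering radii in $\mathbb{C}$ are $1/\sqrt3$, $1/\sqrt2$, $2/\sqrt7$, $\sqrt3/2$ and $3/\sqrt{11}$. All of these are less than $\beta^{-2}$, where $\beta=1.05$. Fix $1<\mu<\lambda<\beta$, and choose an integer $h\geq1$ such that
\begin{equation}\label{hchoice}
\beta^{-1}+k\mu^{-k/2}<1\qquad\text{for all }k>h.
\end{equation}
Call a path $\langle u_0,\dots,u_k\rangle$ of positive length \emph{slow} if $\Delta(u_0,u_k)<\beta^{k-h}$. Closed paths are slow, and single edges are not. Let $\Sigma_\ell$ be the set of words whose paths are slow, have length at most $\ell$, and have no proper slow subpath. No such word is a subword of another.

\begin{lemma}\label{slowrules}
For each $\ell$, the nearest-integer rules for the words in $\Sigma_\ell$ form a system that satisfies \textup{(B)}.
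\end{lemma}
\begin{proof}
Let $(c_1,\dots,c_{k-1})\in\Sigma_\ell$ have path $\langle u_0,\dots,u_k\rangle$. Its vertices are distinct, except that $u_k$ may equal $u_0$. Given $0<j<k$, move $u_j$ to $\infty$. The other vertices are then finite, and edges between them have Euclidean length at most $1$. In these coordinates
\[
|c_j|=|u_{j-1}-u_{j+1}|\leq k+|u_0-u_k|\leq\ell+\beta^\ell.
\]
Hence $\Sigma_\ell$ is finite.

If $u_k=u_0$, then $l=0$ and there is nothing more to prove. Otherwise $k>h$. Put $D=\Delta(\,\cdot\,,u_k)$. The numbers $x_j$ in the nearest-integer algorithm satisfy $|x_j|\geq\beta^2$ for $j\geq1$, so $D(w_j)\leq\beta^{-2}D(w_{j-1})$, as in \eqref{tails}. The algorithm therefore terminates, and $1=D(w_{l-1})<\beta^{k-h-2(l-1)}$. Thus $l<(k+1)/2<k$.

Let $0<j<l$, so that $j\leq k/2$. Since $\langle u_1,\dots,u_k\rangle$ is not slow, $D(u_0)<\beta D(u_1)$, and so
\[
\mu^{j-1}D(w_j)\leq\mu^{j-1}\beta^{1-2j}D(u_1)\leq\beta^{-1}D(u_1).
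\]
Now apply \eqref{triangle} to the path $\langle u_1,w_0,w_1,\dots,w_j\rangle$. Each of the $j+1$ terms of the sum is at most $1/D(w_j)$, so $\Delta(w_j,u_1)\leq kD(u_1)$. Condition (B) follows from \eqref{hchoice}.
\end{proof}

\begin{lemma}\label{local}
There is a constant $C_1\geq1$, depending only on $\beta$ and $h$, such that every path $\langle y_0,\dots,y_r\rangle$ with no slow subpath satisfies
\[
\Delta(y_j,y_r)\leq C_1j\beta^{-j}\Delta(y_0,y_r),\qquad1\leq j\leq r.
\]
\end{lemma}
\begin{proof}
The vertices are distinct. Put $D_j=\Delta(y_j,y_r)$. Applying \eqref{triangle} to $\langle y_{m+1},\dots,y_r\rangle$ with $y=y_m$ gives
\[
D_{m+1}\leq C_2D_m,\qquad\text{where }C_2=\sum_{s\geq1}\beta^{2h-2s}\geq1.
\]
Applying it with $y=y_r$ gives
\begin{equation}\label{hump}
\beta^{k-m-h}\leq\Delta(y_m,y_k)\leq\sum_{s=m}^{k-1}\frac{D_mD_k}{D_sD_{s+1}},\qquad m<k<r.
\end{equation}
Choose $H$ such that $\beta^{s-h}>s$ for all $s\geq H$. Given $m<r$, let $k$ be the first index after $m$ with $D_k<D_m$. If $k<r$, then every term of the sum in \eqref{hump} is at most $1$, so $k-m<H$. If $k=r$, then $\beta^{r-m-h}\leq D_m\leq D_{r-1}=1$, and again $k-m<H$. Hence $D_j\leq C_2^HD_m$ for $m\leq j<k$. Repeating the argument from $k$, we obtain this inequality for all $j\geq m$.

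For $1\leq j<r$, inequality \eqref{hump} with $m=0$ and $k=j$ now gives $\beta^{j-h}\leq jC_2^{2H}D_0/D_j$. The case $j=r$ is trivial, so we can take $C_1=\beta^hC_2^{2H}$.
\end{proof}

We pass from this estimate on short subpaths to an estimate on the whole path by an iteration of the kind used to prove decay of Green's functions of Jacobi matrices.

\begin{lemma}\label{global}
Choose a positive integer $M$ with $C_1M(\lambda/\beta)^M\leq\frac14$. Then the words in $\Sigma_{2M}$ define a contracting system.
\end{lemma}
\begin{proof}
It remains to prove (A). Every slow path contains a minimal slow subpath, so a reduced path $\langle y_0,\dots,y_r\rangle$ has no slow subpath of length at most $2M$. Put $D_j=\Delta(y_j,y_r)$, $G=\max_j\lambda^jD_j$ and $\theta=C_1M\beta^{-M}$. For $0<j<r$, let $m=\max(0,j-M)$ and $k=\min(r,j+M)$. By \eqref{ptolemy},
\[
D_j\leq\frac{\Delta(y_j,y_k)}{\Delta(y_m,y_k)}D_m+\frac{\Delta(y_j,y_m)}{\Delta(y_m,y_k)}D_k.
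\]
Apply Lemma~\ref{local} to $\langle y_m,\dots,y_k\rangle$ and to its reverse. The first term is at most $\theta D_{j-M}$ if $j\geq M$, and at most $C_1MD_0$ otherwise. The second term is at most $\theta D_k$, because either $k=j+M$ or $D_k=0$. Since $\theta\lambda^M\leq\frac14$, we obtain
\[
\lambda^jD_j\leq C_1M\lambda^MD_0+\tfrac12G.
\]
This also holds for $j=0$ and $j=r$. Hence $G\leq2C_1M\lambda^MD_0$, which is (A).
\end{proof}

\section{Proof of the first part of Theorem~\ref{main}}

Each ring in Theorem~\ref{main} now has a system that is either classical or contracting. We prove the conclusions of that theorem for all such systems, which establishes Theorem~\ref{explicit} as well. In both cases (A) holds, and it has the following consequences.

\begin{lemma}\label{conseq}
Let $\langle y_0,\dots,y_r\rangle$ be a reduced path with $r\geq1$. Its vertices are distinct, $\den(y_r)\geq\lambda^{r-1}/C$, and
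\[
L_{y_r}(y_j)\leq C\lambda^{m-j}L_{y_r}(y_m),\qquad0\leq m\leq j\leq r.
\]
In particular, $L_{y_r}(y_j)\leq C\lambda^{-j}$ and $|y_r-y_j|\leq C/\den(y_j)\leq C$ for $1\leq j\leq r$.
\end{lemma}
\begin{proof}
Every subpath is a $\Gamma$-image of a reduced path, so (A) applies to it. Taking the penultimate vertex of $\langle y_m,\dots,y_j\rangle$ in (A) gives $\Delta(y_m,y_j)\geq\lambda^{j-m-1}/C$ for $m<j$. This proves the first two assertions. The displayed inequality is (A) for $\langle y_m,\dots,y_r\rangle$, divided by $\den(y_r)$. The last assertions follow from the case $m=0$.
\end{proof}

Let $\langle v_0,v_1,\dotsc\rangle$ be the path of $[b_0,b_1,\dotsc]$. We divide the iteration of $\Phi$ into \emph{stages}, beginning with $W_0=\langle\infty\rangle$. Stage $t$ starts with a reduced path $W_t$ from $\infty$ to $v_t$. Append $v_{t+1}$ to form a path $X_t$. Then apply rules, always at the first occurrence of a word, until a reduced path $W_{t+1}$ is obtained. Each stage is finite, because rules shorten paths.

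As no word of the system contains another, the occurrence that starts first also ends first. The applications made in stages $0,1,2,\dotsc$ are therefore exactly those made by iterating $\Phi$. At any moment of stage $t$, the current infinite path is the current finite path followed by $v_{t+2},v_{t+3},\dotsc$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $\langle v_0^*,v_1^*,\dotsc\rangle$ be the path of $[b_0^*,b_1^*,\dotsc]$, and fix $j\geq1$. From some stage on, all rules are applied at positions greater than $j$. Each such stage either lengthens $W_t$ by one or leaves a path of length at least $j$. So $W_t$ begins with $v_0^*,\dots,v_j^*$ for all large $t$. By Lemma~\ref{conseq}, both $v_t$ and $v_t^*$ then lie within $C/\den(v_j^*)$ of $v_j^*$.

The points $v_1^*,v_2^*,\dotsc$ are distinct and bounded, so $\den(v_j^*)\to\infty$. Therefore $(v_t)$ and $(v_t^*)$ converge to the same $\xi\in\mathbb{C}$, and $L_\xi(v_j^*)\leq C\lambda^{-j}$ for all $j$.

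If $b_j^*b_{j+1}^*=4$ for all $j\geq N$, then $[b_N^*,b_{N+1}^*,\dotsc]=\frac12b_N^*[2,2,\dotsc]=\frac12b_N^*$, so $\xi\in K$.

Conversely, suppose that $\xi\in K$. Then $L_\xi$ takes only finitely many values in any bounded interval. For a contracting system this forces $v_j^*=\xi$ for all large $j$, which is impossible. For the classical system, the tails $z_j=[b_j^*,b_{j+1}^*,\dotsc]$, for $j\geq1$, are reduced, so they converge in $\mathbb{C}$. They satisfy $|z_j|\geq1$ and, on passing to the limit in \eqref{tails}, $L_\xi(v_{j-1}^*)=|z_j|L_\xi(v_j^*)$. The sequence $L_\xi(v_j^*)$ is thus positive and nonincreasing, so it is eventually constant, and $|z_j|=1$ for large $j$. Since $b_j^*=z_j+1/z_{j+1}$ has modulus at least $2$, we must then have $z_j=1/z_{j+1}=b_j^*/2$. Hence $b_j^*b_{j+1}^*=4$ for all large $j$.
\end{proof}

\section{Proof of the second part of Theorem~\ref{main}}

The two lemmas of this section concern a contracting system. For $\zeta\in\mathbb{C}$ and a path $X=\langle\infty,x_1,\dots,x_s\rangle$, call $\mu^jL_\zeta(x_j)$ the \emph{weight} of $x_j$, where $j\geq1$. Define
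\[
P_\zeta(X)=\max_{1\leq j\leq s}\mu^jL_\zeta(x_j),
\]
with $P_\zeta(X)=0$ if $s=0$. The first lemma is our maximum principle.

\begin{lemma}\label{maximum}
There are constants $0<\kappa<1$ and $\delta>0$ with the following property. If $X'$ is obtained from $X$ by applying a rule at position $m$, and $\zeta\in\mathbb{C}$, then $P_\zeta(X')\leq P_\zeta(X)$. If $m=1$, then also
\[
P_\zeta(X)\geq\delta\quad\text{and}\quad P_\zeta(X')\leq\kappa P_\zeta(X).
\]
\end{lemma}
\begin{proof}
Let $\kappa$ be the largest of $1/\mu$ and the finitely many ratios of the left side to the right side in (B). The vertices $x_1,\dots,x_{m-1}$ keep their weights. The other surviving vertices move to earlier positions, so their weights are multiplied by at most $1/\mu$. A new vertex $g(w_j)$ has position $m-1+j$, and by \eqref{ptolemy} its weight is at most
\[
\frac{\mu^{j-1}\Delta(w_j,u_k)}{\Delta(u_1,u_k)}\,\mu^mL_\zeta(x_m)
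+\frac{\mu^{j-k}\Delta(w_j,u_1)}{\Delta(u_1,u_k)}\,\mu^{m-1+k}L_\zeta(x_{m-1+k})
\leq\kappa P_\zeta(X).
\]
This proves both upper bounds. If $m=1$ and the word of the rule begins with $c_1$, then \eqref{ptolemy} gives
\[
1=L_\zeta(\infty)\leq|c_1|L_\zeta(x_1)+L_\zeta(x_2)\leq(|c_1|+1)P_\zeta(X).
\]
The lower bound follows, since there are finitely many words.
\end{proof}

Write $W_t=\langle y_0,\dots,y_r\rangle$, suppressing the dependence on $t$. If $v_t\neq\infty$, then by Lemma~\ref{conseq} the weights in $X_t$ with respect to $\zeta=v_t$ satisfy
\begin{equation}\label{weights}
\mu^jL_{v_t}(y_j)\leq C(\mu/\lambda)^j,\qquad
\mu^{r+1}L_{v_t}(v_{t+1})=\frac{\mu^{r+1}}{\den(v_t)}\leq C\mu^2\den(v_t)^{\alpha-1},
\end{equation}
where $\alpha=\log\mu/\log\lambda<1$.

The point $\zeta$ has to change from one stage to the next, and even for a convergent path these changes need not be summable. The second lemma will prevent them from accumulating.

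\begin{lemma}\label{finite}
Suppose that $v_t\to\xi\in\mathbb{C}$, and let $\eta>0$. There are points $\zeta_t\to\xi$ and a finite set $E$ of pairs $(j,y)$, with $j\geq1$ and $y$ a vertex, such that the following holds for all large $t$. Every vertex of $X_t$ whose weight with respect to $\zeta_t$ exceeds $\eta$ is a vertex $y_j$ of $W_t$ with $(j,y_j)\in E$.
\end{lemma}
\begin{proof}
We consider only large $t$, for which $|v_t-\xi|\leq1$. For $\eta'>0$, let $E(\eta')$ be the set of pairs $(j,y_j)$, with $j\geq1$, that arise from these paths $W_t$ and satisfy $\mu^jL_{v_t}(y_j)\geq\eta'$. We show that $E(\eta')$ is finite.

By \eqref{weights}, $j$ is at most some constant $J$. Lemma~\ref{conseq} then gives $L_{v_t}(y_m)\geq\eta'\mu^{-J}/C$ for $0\leq m\leq j$. For $m<j$, inequality \eqref{ptolemy} with $(u,v,w)=(\infty,y_{m+1},y_m)$ gives
\[
\den(y_{m+1})L_{v_t}(y_m)\leq1+\den(y_m)L_{v_t}(y_{m+1})\leq1+C\den(y_m).
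\]
By induction, $\den(y_j)$ is bounded independently of $t$. Since $|y_j-\xi|\leq C+1$, there are only finitely many possibilities for $y_j$.

If $v_t\neq\xi$, put $\zeta_t=v_t$. As $t\to\infty$ through such indices, $\den(v_t)\to\infty$. So by \eqref{weights} the weight of $v_{t+1}$ is eventually less than $\eta$, and $E(\eta)$ contains all the pairs we need.

If $v_t=\xi$, put $\zeta_t=v_{t+1}$, so that $v_{t+1}$ has weight $0$. In this case $\xi$ is a vertex, and $(j,y_j)\in E(1/\den(\xi))$ for $1\leq j<r$. Hence only finitely many different paths $W_t$ arise in this way. We form $E$ by adding all their pairs $(j,y_j)$, for $1\leq j\leq r$, to $E(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Choose $N$ such that $p^{(n)}\geq p$ for $n\geq N$, and consider $[b_{p-1}^{(N)},b_p^{(N)},\dotsc]$. Its iterates under $\Phi$ are $[b_{p-1}^{(n)},b_p^{(n)},\dotsc]$, for $n\geq N$. After finitely many initial vertices are discarded from each, its path is a $\Gamma$-image of the original path. We may therefore assume that $p=1$. Then $q^{(n)}=|b_0^{(n)}|$, where $b_0^{(n)}$ is the vertex that follows $\infty$ in the $n$th path. Also, infinitely many stages include an application of a rule at position $1$.

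Suppose that $q^{(n)}\to\infty$. For each $t$, either $v_t=\infty$ or, by Lemma~\ref{conseq}, $|v_t-b_0^{(n)}|\leq C$, where $n$ is the number of applications made before stage $t$. As $n\to\infty$ with $t$, we obtain $v_t\to\infty$. This proves (a).

To prove (b), we assume that $v_t\to\xi\in\mathbb{C}\cup\{\infty\}$ and show that $q^{(n)}\to\infty$.

Take the classical system first. Its rules only delete vertices, and each application at position $1$ deletes the vertex that follows $\infty$. The two vertices $b_0^{(n)}$ and $b_0^{(n)}-1/b_1^{(n)}$ therefore come from further and further along the original path, so both tend to $\xi$. If $\xi$ were finite, then we would have $b_1^{(n)}\to\infty$, contrary to $p=1$. Hence $\xi=\infty$ and $q^{(n)}\to\infty$.

Now take a contracting system, and suppose that $\xi=\infty$. If $v_t=\infty$, then $X_t$ is a single edge and no rule is applied in stage $t$. Otherwise, \eqref{weights} and Lemma~\ref{maximum} show that $P_{v_t}\leq C\mu^2$ throughout the stage. So after each application in stage $t$, either $|b_0^{(n)}-v_t|\leq C\mu^2$, or the finite path has shrunk to $\langle\infty\rangle$ and $b_0^{(n)}=v_{t+2}$. Hence $q^{(n)}\to\infty$.

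It remains to rule out $\xi\in\mathbb{C}$. Apply Lemma~\ref{finite} with $\eta=\delta/2$. Let $F_t$ be the largest of $\eta$ and the numbers $\mu^jL_\xi(y_j)$, taken over the vertices $y_j$ of $W_t$ with $(j,y_j)\in E$. Since $E$ is finite, the sequence $(F_t)$ takes finitely many values, and there are numbers $\epsilon_t\to0$ such that $\mu^j|L_{\zeta_t}(y)-L_\xi(y)|\leq\epsilon_t$ for all $(j,y)\in E$. For large $t$ we have
\begin{equation}\label{final}
P_{\zeta_t}(X_t)\leq F_t+\epsilon_t,\qquad
F_{t+1}\leq\max\{\eta,\,P_{\zeta_t}(W_{t+1})+\epsilon_t\}.
\end{equation}
By Lemma~\ref{maximum}, $P_{\zeta_t}(W_{t+1})\leq P_{\zeta_t}(X_t)$, so $F_{t+1}\leq F_t+2\epsilon_t$. Because it takes finitely many values, $(F_t)$ is eventually nonincreasing, and hence eventually equal to a constant $F$.

For the infinitely many stages that include an application at position $1$, Lemma~\ref{maximum} gives $P_{\zeta_t}(X_t)\geq\delta$ and $P_{\zeta_t}(W_{t+1})\leq\kappa P_{\zeta_t}(X_t)$. Letting $t\to\infty$ through these stages in \eqref{final}, we find that
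\[
\delta\leq F\leq\max\{\delta/2,\,\kappa F\}.
\]
This is impossible, since $\kappa<1$, and the proof is complete.
\end{proof}

\end{document}
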